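\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\acc}{\mathrm{acc}}
\newcommand{\Pitwo}{\Pi_2^{\mathrm p}}
\newcommand{\AESAT}{$\forall\exists$\textup{-SAT}}

\title{The complexity of inclusion in weakly-unambiguous Parikh automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bostan, Carayol, Koechlin and Nicaud showed that inclusion between weakly-unambiguous Parikh automata is decidable in doubly exponential time. We determine the complexity of this problem. It is $\Pitwo$-complete when the semilinear constraints are given by constants and periods. When they are given by unambiguous presentations, it is equivalent to the restriction of \AESAT{} in which every universal assignment has at most one witness. The upper bounds require nothing of the left-hand automaton, which may be ambiguous and may use a stack. The $\Pitwo$ bound also holds when the right-hand automaton has any fixed bounded ambiguity. The proofs show that a counterexample, though it may be exponentially long, can always be chosen with a description of polynomial size.
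\end{abstract}

\section{Introduction}

This article is concerned with the inclusion problem $L(\cA)\subseteq L(\cB)$ for Parikh automata (PA for short). These are finite automata that add up vectors along their runs and test the sum against a semilinear set~\cite{KR}. The problem is undecidable in general. We study it when $\cB$ is \emph{weakly-unambiguous}, meaning that no word has two accepting runs.\footnote{The terminology is that of~\cite{BCKN}. The unambiguous PA of~\cite{CFM} form a smaller class, in which the automaton must remain unambiguous once its vectors are erased.}

For unambiguous finite automata, Stearns and Hunt~\cite{SH} decide inclusion by counting words. Castiglione and Massazza~\cite{CM} carried this method over to the class RCM, whose generating series are holonomic. Bostan, Carayol, Koechlin and Nicaud~\cite{BCKN} identified RCM with the class of weakly-unambiguous PA languages and made the method quantitative. For two such automata of total dimension $d$ and combined size $M$, they bound both the length of a shortest counterexample and the decision time by $2^{2^{O(d^2\log(dM))}}$. We know of no better published bound. Tight bounds are known for automata that can be complemented directly: see~\cite{GS} for deterministic PA and~\cite{FGM} for deterministic two-way PA.

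Counting alone does not seem to settle the question. Shortest counterexamples can be exponentially long, and counting words of that length leads to polynomial space. To go lower, we look at the shape of a counterexample.

\medskip
Our first step is to show that the least counterexample is a product of few periodic words,
\[
u_1^{k_1}v_1\,u_2^{k_2}v_2\cdots u_h^{k_h}v_h ,
\]
where $h$ and the lengths of the $u_i$ and $v_i$ are polynomial in the input (Corollary~\ref{cor:pattern}). This holds for arbitrary constraint sets. Statements of this form go back to Shirshov's height theorem~\cite{Shi}, from which we borrow the use of lexicographically minimal words and of the many distinct factors of an aperiodic word. The general estimate of Belov and Kharitonov~\cite{BK} is quasi-polynomial, which is too weak for our purpose. We use instead a dimension count, modelled on the argument of Eisenbrand and Shmonin~\cite{ES} for integer cones. Once the $u_i$ and $v_i$ are fixed, only rational series remain, and they show that the exponents $k_i$ have polynomially many bits (Theorem~\ref{thm:length}).

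Our main result is the resulting classification (Theorem~\ref{thm:main}). Inclusion of an arbitrary PA in a weakly-unambiguous PA is $\Pitwo$-complete. Under the input convention of~\cite{BCKN}, where semilinear sets come with an unambiguous presentation, the problem is equivalent to \AESAT{} with at most one witness per universal assignment. In that case the answer is a promise problem rather than a standard class, and it lies in neither NP nor coNP unless the polynomial hierarchy collapses. The new content is in the upper bounds: $\Pitwo$-hardness already stems from the semilinear sets~\cite{Huy,GS}. We also settle the cases of bounded ambiguity and of constraints given by existential Presburger formulas.

Finally, we prove that the classification is unchanged when $\cA$ is an arbitrary pushdown PA (Theorem~\ref{thm:stack}). In particular, testing a context-free language against a weakly-unambiguous PA is $\Pitwo$-complete. Here $\cB$ cannot be given a stack as well, since inclusion of deterministic context-free languages is undecidable~\cite{GG}.

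\section{Primer on Parikh automata}\label{sec:primer}

In this section, we fix the notation and express non-inclusion as the non-vanishing of a linear form.

A \emph{PA} of dimension $d_\cA\ge1$ is a tuple $\cA=(\Sigma,Q,q_I,F,C,\Delta)$ with $\Delta\subseteq Q\times(\Sigma\times\NN^{d_\cA})\times Q$ finite and $C\subseteq\NN^{d_\cA}$. A run is \emph{accepting} if it leads from $q_I$ to $F$ and the sum of its vectors lies in $C$. We write $\acc_\cA(w)$ for the number of accepting runs on $w$. The automaton is \emph{$\kappa$-ambiguous} if $\acc_\cA(w)\le\kappa$ for all $w$, so that weakly-unambiguous means $1$-ambiguous. Ambiguity bounds are treated as promises on the input.

Unless stated otherwise, $C$ is given by a \emph{presentation}
\[
C=\bigcup_{i=1}^p\,\bigl(c_i+P_i\,\NN^{m_i}\bigr),\qquad p\ge1,
\]
where $P_i$ is a matrix over $\NN$ with $m_i$ nonzero columns, called periods. A \emph{representation} of a vector $v$ is a pair $(i,\lambda)$ with $v=c_i+P_i\lambda$. The presentation is \emph{unambiguous} if no vector has two representations. Integers are written in binary. As in~\cite{BCKN}, we set $|\cA|=|Q|+|\Delta|+p+\sum_im_i$, and $\|\cA\|_\infty$ is the largest entry in $\Delta$, the $c_i$ and the $P_i$ (or $1$ if all entries vanish).

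Throughout, $\cA$ is any PA and $\cB$ is a $\kappa$-ambiguous PA over the same ordered alphabet. We put
\[
d=d_\cA+d_\cB,\qquad M=|\cA|\,|\cB|\,\|\cA\|_\infty\|\cB\|_\infty .
\]
A \emph{counterexample} is a word of $L(\cA)\setminus L(\cB)$. The \emph{least} counterexample is the lexicographically first among the shortest ones. We further put
\[
n=|Q_\cA|\,(|Q_\cB|+1)^\kappa\le M^\kappa,\qquad \delta=d_\cA+\kappa d_\cB\le\kappa d,
\]
and we let $e\le M$ be the largest entry of a transition vector (or $1$ if all vanish). The \emph{maxdegree} of a polynomial is its largest degree in a single variable.

\begin{lemma}\label{lem:linear}
For arbitrary constraint sets, there are a morphism $\mu$ from $\Sigma^*$ to the $n\times n$ matrices over $\QQ[x]=\QQ[x_1,\dots,x_\delta]$ and a $\QQ$-linear form $\Lambda$ on these matrices such that:
\begin{itemize}
\item the entries of $\mu(a)$ have maxdegree at most $e$ for every letter $a$;
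\item $\Lambda(\mu(w))\neq0$ if and only if $w$ is a counterexample.
\end{itemize}
\end{lemma}

\begin{proof}
Let the $(q,q')$ entry of $\mu_\cA(a)$ be the sum of the monomials $x^v$ over the transitions $(q,(a,v),q')$. The coefficient of $x^v$ in the $(q,q')$ entry of $\mu_\cA(w)$ counts the runs from $q$ to $q'$ on $w$ with sum $v$. Adding these coefficients for $q=q_I$, $q'\in F$ and $v\in C$ shows that $\acc_\cA(w)$ is a linear form in $\mu_\cA(w)$. Likewise, $j-\acc_\cB(w)$ is a linear form in the block matrix $\mathrm{diag}(1,\mu_\cB(w))$.

Let $\mu$ be the Kronecker product of $\mu_\cA$ and $\kappa$ copies of $\mathrm{diag}(1,\mu_\cB)$, each factor having its own variables. The tensor product $\Lambda$ of the linear forms satisfies
\begin{equation}\label{eq:f}
\Lambda(\mu(w))=\acc_\cA(w)\prod_{j=1}^{\kappa}\bigl(j-\acc_\cB(w)\bigr).
\end{equation}
This is positive on counterexamples and zero on all other words.
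\end{proof}

\section{Periodic structure of the least counterexample}\label{sec:shape}

In this section, we assume that inclusion fails and we let $w$ be the least counterexample. We use only Lemma~\ref{lem:linear}, so the constraint sets may be arbitrary. The key fact is that $w$ has few disjoint regions that are rich in factors.

\begin{lemma}\label{lem:indep}
Suppose that $w\in\Sigma^*z_1\Sigma^*z_2\cdots\Sigma^*z_s\Sigma^*$, and that each $z_i$ has at least $K$ distinct factors of length $\ell$. Then
\[
K^s\le n^{2s}(s\ell e+1)^\delta .
\]
\end{lemma}

\begin{proof}
Let $U_i$ be a set of $K$ factors of $z_i$ of length $\ell$. For $u=(u_1,\dots,u_s)\in U_1\times\dots\times U_s$, form the Kronecker product
\[
\Theta(u)=\mu(u_1)\otimes\dots\otimes\mu(u_s)
\]
over $\QQ[x]$, with the same variables in every factor. It has $n^{2s}$ entries, each of maxdegree at most $s\ell e$. It therefore suffices to prove that the $\Theta(u)$ are linearly independent over $\QQ$.

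Suppose that $\sum_u\alpha_u\Theta(u)=0$, and let $u^*$ be the lexicographically largest tuple with $\alpha_{u^*}\ne0$. Write $w=c_0u_1^*c_1\cdots u_s^*c_s$. The map
\[
(X_1,\dots,X_s)\mapsto\mu(c_0)X_1\mu(c_1)\cdots X_s\mu(c_s)
\]
is $\QQ[x]$-multilinear, so it factors through the Kronecker product. Hence
\[
\sum_u\alpha_u\,\Lambda\bigl(\mu(c_0u_1c_1\cdots u_sc_s)\bigr)=0 .
\]
For $u<u^*$, the word $c_0u_1c_1\cdots u_sc_s$ has the length of $w$ and precedes it, so its term vanishes. This leaves $\alpha_{u^*}\Lambda(\mu(w))=0$, a contradiction.
\end{proof}

A word has \emph{period} $\alpha\ge1$ if any two of its letters at distance $\alpha$ are equal. It is \emph{$T$-periodic} if it has a period at most $T$. Words of length at most $T$ are $T$-periodic, and so are all factors of $T$-periodic words. We write $w[i]$ for the $i$-th letter of $w$ and $w[i,j]$ for $w[i]\cdots w[j]$.

\begin{proposition}\label{prop:periodic}
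Let $s,T\ge1$ satisfy $(T+1)^s>n^{2s}(4sTe+1)^\delta$. Then $w$ is a product of at most $5s+1$ words that are $T$-periodic.
\end{proposition}

\begin{proof}
Factor $w=w_1\cdots w_h$ greedily, taking for $w_i$ the longest $T$-periodic prefix of what remains. Then $|w_i|\ge T$ for $i<h$. Suppose that $h\ge5s+2$. Fix $i\in\{5,10,\dots,5s\}$, and let $b=|w_1\cdots w_i|+1$ be the position of the first letter of $w_{i+1}$. We have $b>5T$, and $b+T\le|w|$ because $i+1<h$.

We claim that $w[b-2T,b]$ is not $T$-periodic. If $|w_i|\le2T$, this factor contains $w_i\,w[b]$, which is not $T$-periodic by maximality. Otherwise, let $\alpha\le T$ be a period of $w_i$, and suppose that $w[b-2T,b]$ has a period $\alpha'\le T$. Then
\[
w[b]=w[b-\alpha']=w[b-\alpha'-\alpha]=w[b-\alpha].
\]
So $w_i\,w[b]$ has period $\alpha$, which again contradicts maximality.

It follows that the $T+1$ factors $w[b-3T+j,\,b+j]$, for $0\le j\le T$, are distinct. Indeed, equality for $j<j'$ would give the period $j'-j$ to $w[b-3T+j,\,b+j']$, which contains $w[b-2T,b]$.

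These factors have length $3T+1\le4T$ and lie in the window $w[b-3T,b+T]$. The $s$ windows are disjoint, since their positions $b$ differ by at least $5T$. Lemma~\ref{lem:indep} now contradicts the hypothesis.
\end{proof}

A \emph{pattern} of \emph{height} $h$ and \emph{width} $T$ is a sequence $\pi=(u_1,v_1,\dots,u_h,v_h)$ of nonempty words of length at most $T$. Its \emph{instances} are the words
\[
\pi(k)=u_1^{k_1}v_1\cdots u_h^{k_h}v_h,\qquad k\in\NN^h .
\]
The pattern of height $0$ has the empty word as its only instance.

\begin{corollary}\label{cor:pattern}
The least counterexample is an instance of
\begin{enumerate}
\item a pattern of height at most $10\delta+1$ and width $9\delta n^4e$;
\item a pattern of height at most $20\delta\log_2(9\delta n^2e)+1$ and width $2n^2$.
\end{enumerate}
\end{corollary}

\begin{proof}
A nonempty $T$-periodic word has the form $u^kv$ with $1\le|u|,|v|\le T$. So it is enough to choose $s$ and $T$ in Proposition~\ref{prop:periodic}.

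For the first item, take $s=2\delta$ and $T=9\delta n^4e$. Then $n^{2s}(4sTe+1)^\delta\le(9\delta n^4eT)^\delta=T^s$.

For the second, take $T=2n^2$, $\gamma=\log_2(9\delta n^2e)$ and $s=\lceil3\delta\gamma\rceil\le4\delta\gamma$. Then $4sTe+1\le9sn^2e\le4\gamma2^\gamma\le2^{3\gamma}$, so $n^{2s}(4sTe+1)^\delta\le n^{2s}2^s=T^s$.
\end{proof}

The first pattern will serve to bound the length of $w$. The second has polynomial size for fixed $\kappa$, even though $e$ is written in binary.

\section{Length of the least counterexample}\label{sec:length}

In this section, we bound the exponents of the pattern. We describe the runs on its instances by linear systems, and then count the solutions of these systems.

\subsection{Certificates}

We use the classical encoding of runs by flows~\cite{SSMH}. Given a pattern $\pi$ of height $h$ and width $T$, take vertices $o_1,\dots,o_{h+1}$. For each $i\le h$, add a cycle through $o_i$ spelling $u_i$ and a path from $o_i$ to $o_{i+1}$ spelling $v_i$, with fresh inner vertices. Give the \emph{mark} $i$ to the first edge of the $i$-th cycle. The walks from $o_1$ to $o_{h+1}$ are in bijection with the vectors $k\in\NN^h$, and the walk for $k$ spells $\pi(k)$.

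Form the product of this graph with $\cA$. Its edges inherit both marks and vectors. Its source is $(q_I,o_1)$. Add a sink, with an edge of zero vector from each $(q,o_{h+1})$ such that $q\in F$. The result has at most $(2hT+1)|\cA|$ edges. Its walks from source to sink correspond to the pairs formed by a vector $k$ and a run on $\pi(k)$ from $q_I$ to $F$.

By Euler's theorem, a vector $y$ of natural numbers lists the edge multiplicities of such a walk if and only if:
\begin{itemize}
\item[(F1)] inflow minus outflow is $1$ at the sink, $-1$ at the source and $0$ elsewhere;
\item[(F2)] every edge in the support of $y$ is reachable from the source within this support.
\end{itemize}
Call $y$ a \emph{flow for $k$} if, in addition, its entries on the edges marked $i$ add up to $k_i$ for every $i$. Let $Vy$ be the sum of the edge vectors weighted by $y$. A \emph{certificate of $\cA$ for $k$} is a triple $(y,i,\lambda)$, where $y$ is a flow for $k$ and $Vy=c_i+P_i\lambda$.

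\begin{lemma}\label{lem:cert}
The word $\pi(k)$ is accepted by $\cA$ if and only if $k$ has a certificate. The entries of $y$ and $\lambda$ in a certificate are at most $(|\pi(k)|+1)\|\cA\|_\infty$. If every vector has at most $\rho$ representations, then $k$ has at most $\rho\cdot\acc_\cA(\pi(k))$ certificates.
\end{lemma}

\begin{proof}
The flows $y$ for $k$ with $Vy\in C$ are exactly those of the accepting runs on $\pi(k)$, and each run determines its flow. The entries of $y$ add up to $|\pi(k)|+1$. Those of $\lambda$ are at most the largest entry of $Vy$, because periods are nonzero.
\end{proof}

\subsection{Bound on the exponents}

Let $\rho=1$ if the constraint of $\cB$ is given by an unambiguous presentation. Otherwise, let $\rho$ be the number of its linear sets. The next proof uses two lemmas on cones, which are proved in Appendix~\ref{app:toolbox}.

\begin{theorem}\label{thm:length}
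Let $\cA$ be a PA and $\cB$ a $\kappa$-ambiguous PA. If $L(\cA)\not\subseteq L(\cB)$, then the least counterexample has length at most $(dM)^{O(\kappa^3\rho d)}$, with an absolute implied constant.
\end{theorem}

\begin{proof}
Take the pattern $\pi$ from the first item of Corollary~\ref{cor:pattern}. It has height $h=O(\kappa d)$ and width $T\le(dM)^{O(\kappa)}$, and we may assume $h\ge1$.

If the presentation for $\cB$ is ambiguous, apply Lemma~\ref{lem:disamb} to each of its linear sets. In either case, every vector now has at most $\rho$ representations. Each linear set has at most $M$ periods, with entries at most $M$, and a constant with entries at most $M^{2d+4}$. The number of linear sets will play no role.

Let $a(k)$ and $b(k)$ be the numbers of certificates of $\cA$ and $\cB$ for $k$. By Lemma~\ref{lem:cert}, $a(k)$ is finite and $b(k)\le\theta:=\kappa\rho$. Consider the series
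\[
G(t)=\sum_{k\in\NN^h}a(k)\prod_{j=1}^{\theta}\bigl(j-b(k)\bigr)\;t^{k_1+\dots+k_h}.
\]
The term of index $k$ has a positive coefficient if $\pi(k)$ is a counterexample, and it is zero otherwise. Thus $G\neq0$, and we need to bound its valuation.

The series $G$ is an integer combination of the series $\sum_ka(k)b(k)^j\,t^{k_1+\dots+k_h}$ for $0\le j\le\theta$. Such a series counts the tuples made of $k$, one certificate of $\cA$ and $j$ certificates of $\cB$. Split it according to the indices of the linear sets in these certificates. Each part then counts the natural solutions $z$ of a system $Ez=\beta$, subject to condition (F2), which depends only on the support of $z$.

The unknowns are $k$, the flows and the vectors $\lambda$. Their number is at most
\[
m:=h+(\theta+1)(2hT+2)M\le(dM)^{O(\kappa)} .
\]
The equations (F1) form the incidence matrix of a directed graph, padded with zero columns, so all their minors are $0$ or $\pm1$. There are at most $r:=(\theta+1)(h+d)=O(\kappa^2\rho d)$ other equations, with coefficients at most $M$ in absolute value. Expanding along these rows shows that every minor of $E$ is at most $(mM)^r$ in absolute value. Expanding along the column $\beta$ then bounds every minor of $(E\mid\beta)$ by
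\[
D:=(\theta+1)(2+dM^{2d+4})\,(mM)^r\le(dM)^{O(\kappa^3\rho d)} .
\]

By Lemma~\ref{lem:count}, there is a polynomial $\Omega$, depending only on $m$ and $D$, whose product with each part is a polynomial of degree at most $3m^3D^2$. Hence $\Omega G$ is a nonzero polynomial of at most this degree. As $\Omega(0)=1$, the valuation of $G$ is at most $3m^3D^2$. So some counterexample has length at most $T(3m^3D^2+h)$, and the least one is no longer.
\end{proof}

\begin{remark}
In the setting of~\cite{BCKN} we have $\kappa=\rho=1$, and the bound $(dM)^{O(d)}$ is optimal up to the constant in the exponent. Let $e\ge r\ge2$. Take one state, letters $a_0,\dots,a_r$, and coordinates $X_0,\dots,X_r,Y_1,\dots,Y_r$. The letter $a_i$ adds $1$ to $X_i$ and, if $i<r$, adds $e$ to $Y_{i+1}$. The constraint is $X_0=1$ and $X_i=Y_i$ for $i\ge1$. The accepted words are those with exactly $e^i$ letters $a_i$ for each $i$. Against a trivial automaton for the empty language, $d=2r+2$ and $M=O(re)$, while counterexamples have length at least $e^r=(dM)^{\Omega(d)}$.
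\end{remark}

\section{Algorithmic consequences}\label{sec:algo}

\subsection{The complexity of inclusion}

The problem \AESAT{} asks, for a Boolean circuit $\varphi(\xi,\eta)$, whether $\forall\xi\,\exists\eta\;\varphi(\xi,\eta)$ holds. It is $\Pitwo$-complete~\cite{Sto}. By \emph{unambiguous} \AESAT{} we mean the same question under the promise that each $\xi$ has at most one witness $\eta$. All reductions are polynomial-time many-one reductions that respect the promises.

\begin{theorem}\label{thm:main}
Consider the problem of deciding $L(\cA)\subseteq L(\cB)$, where $\cA$ is an arbitrary PA.
\begin{enumerate}
\item For weakly-unambiguous $\cB$, and more generally for $\kappa$-ambiguous $\cB$ with $\kappa$ fixed, the problem is $\Pitwo$-complete.
\item For weakly-unambiguous $\cB$ whose constraint has an unambiguous presentation as input, the problem is equivalent to unambiguous \AESAT.
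\end{enumerate}
Both lower bounds hold already for $L(\cA)=\{0,1\}^*$, with all vector entries at most $4$. In each case, universality and equivalence of automata satisfying the hypothesis on $\cB$ have the same complexity as inclusion.
\end{theorem}

\begin{proof}
\emph{Upper bounds.} We combine the second item of Corollary~\ref{cor:pattern} with Theorem~\ref{thm:length}. If inclusion fails, there is a counterexample $\pi(k)$ such that the height and width of $\pi$, and the bit size of $k$, are bounded by a fixed polynomial in the input size. By Lemma~\ref{lem:cert}, all certificates for such a pair $(\pi,k)$ have polynomial bit size. They can be checked in polynomial time.

Let $\xi$ encode such a pair together with a certificate of $\cA$, and let $\eta$ encode a certificate of $\cB$. We use fields of fixed length and set unused bits to $0$, so that each certificate has exactly one code. Build a circuit $\varphi$ as follows. If $\xi$ is a valid code, then $\varphi$ checks that $\eta$ codes a certificate of $\cB$ for $(\pi,k)$. Otherwise, it checks that $\eta$ is all zero.

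Inclusion holds if and only if $\forall\xi\,\exists\eta\;\varphi$. In the second case of the theorem, Lemma~\ref{lem:cert} shows that each $\xi$ has at most one witness. Equivalence is a conjunction of two inclusions, which costs one more universal bit.

\smallskip
\emph{Lower bounds.} Start from a circuit $\varphi(\xi,\eta)$ with $\xi\in\{0,1\}^r$ and $r\ge1$. Add one variable per gate to obtain clauses with at most three literals, without changing the number of witnesses of any $\xi$. For each clause, take two new Boolean variables $\sigma,\sigma'$ and write the equation
\[
(\text{sum of its literals})+\sigma+2\sigma'=4 .
\]
It has exactly one solution $(\sigma,\sigma')$ if the clause is true, and none otherwise. Represent each Boolean variable $z$ by two unknowns $z,\bar z\in\NN$ with $z+\bar z=1$. Finally, add $r$ equations fixing the universal variables to the bits of $\xi$.

We obtain a system $P\lambda=v(\xi)$, where $P$ has $m$ nonzero columns with entries in $\{0,1,2\}$. The vector $v(\xi)$ has the bits of $\xi$ as $r$ of its coordinates, and its other coordinates are constants at most $4$. The natural solutions are $0/1$ vectors, in bijection with the witnesses of $\xi$.

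For the first case, let $\cB$ read $\xi$ deterministically and compute $v(\xi)$, with constraint $P\,\NN^m$.

For the second case, let $\cB$ read $\xi\,0^m$ and compute $v(\xi)$ on a first block of coordinates. On the $j$-th trailing letter, it chooses whether to add the $j$-th column of $P$ to a second block. The constraint says that the two blocks are equal, and it has an obvious unambiguous presentation. The accepting runs on $\xi\,0^m$ correspond to the witnesses of $\xi$, so the promise makes $\cB$ weakly-unambiguous.

Both constraints contain the zero vector. We can thus add a deterministic branch with zero vectors that accepts exactly the words not of the expected form. The resulting automaton is weakly-unambiguous, and it is universal if and only if $\forall\xi\,\exists\eta\;\varphi$.
\end{proof}

\begin{remark}
Unambiguous \AESAT{} is coNP-hard, as one sees by taking $\eta$ empty. Taking $\xi$ empty gives satisfiability with at most one solution. If a coNP language solved the latter, the isolation theorem of Valiant and Vazirani~\cite{VV} would give $\mathrm{coNP}\subseteq\mathrm{AM}$, and the polynomial hierarchy would collapse~\cite{BHZ}. In the other direction, an instance is positive exactly when $\varphi$ has $2^{|\xi|}$ satisfying assignments. So $\Pitwo$-hardness in the second case would give $\Pitwo\subseteq\mathrm{C}_=\mathrm{P}$, which is not known.
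\end{remark}

\subsection{Growing ambiguity and richer constraints}

The hypothesis that $\kappa$ is fixed cannot be dropped from Theorem~\ref{thm:main}, unless $\Pitwo=\mathrm{PSPACE}$.

\begin{proposition}
When $\kappa$ is part of the input and written in unary, inclusion of a PA in a $\kappa$-ambiguous PA is \textup{PSPACE}-complete.
\end{proposition}

\begin{proof}
A union of $\kappa$ deterministic finite automata is $\kappa$-ambiguous, and universality of such unions is PSPACE-hard~\cite{Koz}.

Conversely, the bound $W$ of Theorem~\ref{thm:length} is singly exponential. Inclusion holds if and only if the sum $S$ of~\eqref{eq:f} over all words of length at most $W$ is zero. This sum is an integer combination, with coefficients of polynomial bit size, of the numbers
\[
S_j=\sum_{|w|\le W}\acc_\cA(w)\,\acc_\cB(w)^j,\qquad 0\le j\le\kappa .
\]
Each $S_j$ counts walks in a multigraph whose vertices record a length, $j+1$ states and $j+1$ vectors. These vertices have polynomial size, and the accepting ones are recognized in polynomial space.

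As $S$ has exponentially many bits, $S\ne0$ if and only if $S$ is nonzero modulo some integer with polynomially many bits. Modulo such an integer, walks are counted in polynomial space by recursively summing over their midpoints. It remains to try all moduli.
\end{proof}

Since Section~\ref{sec:shape} makes no assumption on the constraints, it also applies to sets that are not semilinear.

\begin{proposition}
Fix $\kappa$, and consider inclusion of a PA in a $\kappa$-ambiguous PA.
\begin{enumerate}
\item It is decidable if both constraints are given by formulas of a fixed expansion of $(\NN,+)$ with a decidable first-order theory.
\item It is \textup{coNEXP}-complete if they are given by existential Presburger formulas.
\end{enumerate}
\end{proposition}

\begin{proof}
The second item of Corollary~\ref{cor:pattern} provides exponentially many patterns of polynomial size. Inclusion holds if and only if each of them satisfies the following sentence: for every $k$, if $\cA$ has a flow $y$ for $k$ with $Vy$ in its constraint, then so does $\cB$.

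Being a flow for $k$ is expressed by an existential Presburger formula of polynomial size. For (F2), one guesses a rank for each vertex, and requires every non-source vertex touched by the support to have an incoming support edge from a vertex of smaller rank. This proves the first item.

In the second, the sentences are $\forall^*\exists^*$ Presburger sentences of polynomial size. Truth of such sentences is coNEXP-complete~\cite{Haa}, which gives the upper bound. Hardness is known for deterministic PA~\cite{FGM}: a one-state automaton that counts its letters is universal exactly when its constraint holds for all vectors.
\end{proof}

\section{Pushdown Parikh automata}\label{sec:stack}

In this section, $\kappa$ is fixed and $\cA$ is an arbitrary \emph{pushdown} PA, possibly with $\varepsilon$-transitions. The automaton $\cB$ is still a $\kappa$-ambiguous PA without a stack. We apply the argument of Lemma~\ref{lem:indep} to derivation trees, first to bound their size and then to compress them.

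The usual triple construction turns $\cA$, in polynomial time, into a grammar with productions $X\to YZ$, $X\to a$ and $X\to\varepsilon$, each carrying a vector. Let $N$ be its number of nonterminals. We define $|\cA|$, $M$ and $e$ with nonterminals and productions in place of states and transitions.

A \emph{tree} $\tau$ is a complete derivation tree whose nodes are labelled by productions. It has a yield $w(\tau)$ and a total vector $v(\tau)$, and its \emph{size} is its number of nodes. It is a \emph{counterexample} if its root is the axiom, $v(\tau)\in C_\cA$ and $w(\tau)\notin L(\cB)$.

Let $\mu$ now be the Kronecker product of the $\kappa$ factors for $\cB$ in Lemma~\ref{lem:linear}, so that $n=(|Q_\cB|+1)^\kappa$. Using $d_\cA$ further variables, define the \emph{value} of $\tau$ as $x^{v(\tau)}\mu(w(\tau))$. There are again $\delta$ variables, and each node adds at most $e$ to the maxdegree. As in Lemma~\ref{lem:linear}, there is a linear form $\Lambda$ that is nonzero on the value of a tree rooted at the axiom exactly when this tree is a counterexample.

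\subsection{Size of a counterexample}

The \emph{Strahler number} of a leaf is $0$. That of an inner node is the larger of the numbers of its two children, plus one if they are equal. Two facts follow by induction for a tree of Strahler number $J$.
\begin{itemize}
\item For each $j\le J$, it has $2^{J-j}$ disjoint subtrees of Strahler number $j$.
\item A depth-first traversal that always starts with a child of smaller number keeps at most $J+1$ pending subtrees on its stack.
\end{itemize}
The simulation of such traversals by a finite automaton is borrowed from~\cite{EGKL}.

\begin{proposition}\label{prop:treesize}
If there is a counterexample tree, there is one of size singly exponential in the input size.
\end{proposition}

\begin{proof}
The \emph{code} of a tree lists its productions in preorder. No code is a proper prefix of another. Order trees by size, and then lexicographically by code. Let $\tau$ be the least counterexample, $L$ its size and $J$ its Strahler number. We bound $J$ in terms of $L$, and then $L$ in terms of $J$.

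Put $j_0=2Nn^2$. Suppose that $J\ge j_0$, and take $s=2^{J-j_0}$ disjoint subtrees of Strahler number $j_0$, from left to right. The $i$-th one has subtrees of every Strahler number up to $j_0$. So it contains a set $U_i$ of $2n^2$ distinct subtrees with the same root nonterminal. Order $U_1\times\dots\times U_s$ by total size, and then lexicographically by codes.

Every tuple $u$ occurs in $\tau$. Replacing this occurrence by a smaller tuple gives a smaller tree, on whose value $\Lambda$ vanishes. Moreover, the value of the resulting tree is $\QQ[x]$-multilinear in the values of the $s$ subtrees. Exactly as in Lemma~\ref{lem:indep}, the Kronecker products of values attached to the tuples are therefore linearly independent. Their maxdegree is at most $Le$, so $(2n^2)^s\le n^{2s}(Le+1)^\delta$. Whether or not $J\ge j_0$, we get
\begin{equation}\label{eq:J}
J\le2Nn^2+\log_2\bigl(\delta\log_2(Le+1)\bigr).
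\end{equation}

Next, write a depth-first traversal as a word of productions, adding to each binary production a bit that tells which child is visited first. We build two PA reading these words. Their states are stacks of height at most $J+1$, and the empty stack is the final state.

The automaton $\cA'$ stacks nonterminals. It checks the derivation from the axiom, adds the vectors of the productions and has constraint $C_\cA$.

The automaton $\cB'$ stacks pairs of states of $\cB$ and has constraint $C_\cB$. Its initial state acts as any of the stacks $(q_I,q_f)$ with $q_f$ final. It treats the top pair $(q,q')$ as follows.
\begin{itemize}
\item On a binary production, it guesses $q''$ and replaces the pair by $(q,q'')$ and $(q'',q')$, in the order given by the bit.
\item On $X\to a$, it chooses a transition $(q,(a,v),q')$, adds $v$ and pops.
\item On $X\to\varepsilon$, it checks that $q=q'$ and pops.
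\end{itemize}
A word that empties the stack describes a binary tree. It is accepted by $\cB'$ if and only if $\cB$ accepts the yield, and distinct runs of $\cB'$ give distinct runs of $\cB$. Hence $\cB'$ is $\kappa$-ambiguous.

Every word of $L(\cA')\setminus L(\cB')$ is a traversal of a counterexample tree, and some traversal of $\tau$ is such a word. The shortest one thus has length $L$. The pair $(\cA',\cB')$ has the same $d$ and $\rho$ as before, and combined size $M^{O(J+1)}$. Theorem~\ref{thm:length} gives
\begin{equation}\label{eq:L}
\log_2L=O\bigl(\rho d\,(J+1)\log(dM)\bigr).
\end{equation}
By~\eqref{eq:J} and~\eqref{eq:L}, $\log_2L$ is at most a polynomial in the input size times $1+\log_2\log_2(Le+1)$. As $\log_2e$ is at most the input size, $\log_2L$ is polynomially bounded.
\end{proof}

\subsection{Compression of a counterexample}

A \emph{piece} is a derivation tree with at most two \emph{holes}, that is, unexpanded nonterminals. Its \emph{type} lists the nonterminals at its root and at its holes. There are at most $3N^3$ types. A piece with total vector $v$ and yield $w_0\,\square\,w_1\,\square\,w_2$ has \emph{value} $x^v\mu(w_0)\otimes\mu(w_1)\otimes\mu(w_2)$, with fewer factors if it has fewer holes. A value has at most $n^6$ entries. The value of a tree assembled from pieces is $\QQ[x]$-multilinear in the values of these pieces.

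A \emph{program} is a list of pieces, each given either as a single production or as an earlier piece plugged into a hole of an earlier piece. It \emph{defines} its last piece. The next proof alternates tree contraction~\cite{MR} with a reduction of the number of distinct pieces.

\begin{proposition}\label{prop:compress}
If there is a counterexample tree of size $L$, then some counterexample tree is defined by a program of size polynomial in $\log L$ and the input size.
\end{proposition}

\begin{proof}
We maintain a counterexample cut into $m$ pieces. These pieces label the nodes of a \emph{skeleton}, a tree in which each node has at most two children. Initially the pieces are single productions and $m=L$. Round $j$ has two steps.

\smallskip
\emph{Contraction.} At most $(m-1)/2$ nodes of the skeleton have two children. So at least $(m-1)/2$ edges lead to a child with at most one hole. A tree of maximum degree at most $3$ has a proper edge colouring with three colours, so at least $(m-1)/6$ of these edges are pairwise disjoint. Merge the two pieces at the ends of each of them. The new pieces have at most two holes, and $m-1$ is multiplied by at most $5/6$. Hence a single piece remains after $O(\log L)$ rounds. In round $j$, every piece has at most $2^j$ productions.

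\smallskip
\emph{Reduction.} Let $\Gamma$ be the set of pieces that now occur. Fix an order on $\Gamma$ and one on the nodes of the skeleton. Consider the labellings of the skeleton by elements of $\Gamma$ that preserve the type of each node and form a counterexample. The current labelling is one of them, and we replace it by the lexicographically least.

Suppose that this labelling uses $S$ distinct pieces of one type, and choose one node for each. Every set of $s\le S$ chosen nodes, read in order, carries a tuple of pieces, and these $\binom Ss$ tuples are distinct. Replacing the tuple at its nodes by a lexicographically smaller tuple gives a smaller labelling, on whose value $\Lambda$ vanishes. As in Lemma~\ref{lem:indep}, the corresponding Kronecker products of values are linearly independent. Therefore
\[
(S/s)^s\le\binom Ss\le n^{6s}(s2^je+1)^\delta .
\]
Take $\gamma=\log_2(2^{j+1}\delta e)$ and $s=\lceil3\delta\gamma\rceil\le4\delta\gamma$. Then $s2^je+1\le4\gamma2^\gamma\le2^{3\gamma}$, so the right-hand side is at most $(2n^6)^s$. It follows that $S\le2n^6s$, which also holds trivially if $S<s$.

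\smallskip
Thus each round retains polynomially many distinct pieces. Each of them is a piece retained in the previous round, or a combination of two such pieces. Listing them round by round gives the program.
\end{proof}

\begin{theorem}\label{thm:stack}
Both statements of Theorem~\ref{thm:main} on inclusion remain true when $\cA$ is an arbitrary pushdown PA.
\end{theorem}

\begin{proof}
Only the upper bounds need a proof. By Propositions~\ref{prop:treesize} and~\ref{prop:compress}, it is enough to consider trees $\tau$ defined by programs of polynomial size. From such a program we compute $v(\tau)$ in polynomial time. We also compute a straight-line program for $w(\tau)$, with at most three words per piece and rules $Z\to Z'Z''$, $Z\to a$ and $Z\to\varepsilon$. Let $Z_0$ be its start symbol.

Form the acyclic grammar with a new axiom, symbols $(q,Z,q')$ for states $q,q'$ of $\cB$, and the following productions:
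\begin{itemize}
\item from the axiom to $(q_I,Z_0,q_f)$, for each final state $q_f$;
\item $(q,Z,q')\to(q,Z',q'')(q'',Z'',q')$ for each rule $Z\to Z'Z''$ and each state $q''$;
\item a terminal production for $(q,Z,q')$ with vector $v$, for each rule $Z\to a$ and each transition $(q,(a,v),q')$;
\item a terminal production for $(q,Z,q)$, for each rule $Z\to\varepsilon$.
\end{itemize}
Its derivation trees are in bijection with the runs of $\cB$ on $w(\tau)$ from $q_I$ to a final state.

We count productions as in~\cite{VSS}. Since the grammar is acyclic, a vector $y$ of multiplicities comes from a derivation tree if and only if the axiom is rewritten once and every other symbol is rewritten as often as it is produced. A certificate of $\cB$ now consists of such a vector $y$ and a representation of its total vector in $C_\cB$. Certificates have polynomial bit size and can be checked in polynomial time. One exists exactly when $w(\tau)\in L(\cB)$. In the second case of Theorem~\ref{thm:main}, there is at most one.

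We conclude as in Theorem~\ref{thm:main}. The string $\xi$ encodes a program defining a tree $\tau$ rooted at the axiom, together with a representation of $v(\tau)$ in $C_\cA$. The string $\eta$ encodes a certificate of $\cB$.
\end{proof}

\section{Perspectives}

Our arguments need the runs of $\cB$ to be described by matrices of finite size, so they do not cover a stack on the right-hand side. Universality of weakly-unambiguous pushdown PA is decidable, since their series are holonomic~\cite{BCKN}, but we do not know its complexity. This question contains universality of unambiguous context-free grammars, which is known to lie in PSPACE~\cite{Cle}.

It would also be interesting to locate unambiguous \AESAT{} more precisely inside $\Pitwo$. By Theorem~\ref{thm:main}, this is the only question left about the complexity class of the inclusion problem of~\cite{BCKN}, and it no longer involves automata.

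\begin{thebibliography}{99}
\small
\bibitem{BK} A.~Belov and M.~Kharitonov. Subexponential estimations in Shirshov's height theorem. arXiv:1101.4909, 2011.
\bibitem{BHZ} R.~Boppana, J.~H\aa stad and S.~Zachos. Does co-NP have short interactive proofs? \emph{Inf. Process. Lett.}, 25(2), 1987.
\bibitem{BCKN} A.~Bostan, A.~Carayol, F.~Koechlin and C.~Nicaud. Weakly-unambiguous Parikh automata and their link to holonomic series. In \emph{ICALP 2020}, LIPIcs 168, 114:1--114:16. Full version on arXiv, December 2025.
\bibitem{CFM} M.~Cadilhac, A.~Finkel and P.~McKenzie. Unambiguous constrained automata. \emph{Int. J. Found. Comput. Sci.}, 24(7), 2013.
\bibitem{CM} G.~Castiglione and P.~Massazza. On a class of languages with holonomic generating functions. \emph{Theor. Comput. Sci.}, 658, 2017.
\bibitem{CH} D.~Chistikov and C.~Haase. The taming of the semi-linear set. In \emph{ICALP 2016}.
\bibitem{Cle} L.~Clemente. On the complexity of the universality and inclusion problems for unambiguous context-free grammars. arXiv:2008.04667, 2020.
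\bibitem{ES} F.~Eisenbrand and G.~Shmonin. Carath\'eodory bounds for integer cones. \emph{Oper. Res. Lett.}, 34(5), 2006.
\bibitem{EGKL} J.~Esparza, P.~Ganty, S.~Kiefer and M.~Luttenberger. Parikh's theorem: a simple and direct automaton construction. \emph{Inf. Process. Lett.}, 111(12), 2011.
\bibitem{FGM} E.~Filiot, S.~Guha and N.~Mazzocchi. Two-way Parikh automata. arXiv:1907.09362, 2019.
\bibitem{GG} S.~Ginsburg and S.~Greibach. Deterministic context free languages. \emph{Inf. Control}, 9(6), 1966.
\bibitem{GS} M.~Grobler and S.~Siebertz. Deterministic Parikh automata on infinite words. arXiv:2401.14737, 2024.
\bibitem{Haa} C.~Haase. Subclasses of Presburger arithmetic and the weak EXP hierarchy. In \emph{CSL-LICS 2014}.
\bibitem{Huy} D.~T.~Huynh. The complexity of semilinear sets. \emph{Elektron. Inf.verarb. Kybern.}, 18(6), 1982.
\bibitem{KR} F.~Klaedtke and H.~Rue\ss. Monadic second-order logics with cardinalities. In \emph{ICALP 2003}.
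\bibitem{Koz} D.~Kozen. Lower bounds for natural proof systems. In \emph{FOCS 1977}.
\bibitem{MR} G.~L.~Miller and J.~H.~Reif. Parallel tree contraction and its application. In \emph{FOCS 1985}.
\bibitem{SSMH} H.~Seidl, T.~Schwentick, A.~Muscholl and P.~Habermehl. Counting in trees for free. In \emph{ICALP 2004}.
\bibitem{Shi} A.~I.~Shirshov. On rings with identity relations. \emph{Mat. Sb.}, 43(85), 1957.
\bibitem{Sta} R.~P.~Stanley. \emph{Enumerative Combinatorics}, vol.~1, 2nd edition. Cambridge University Press, 2012.
\bibitem{SH} R.~E.~Stearns and H.~B.~Hunt III. On the equivalence and containment problems for unambiguous regular expressions, regular grammars and finite automata. \emph{SIAM J. Comput.}, 14(3), 1985.
\bibitem{Sto} L.~Stockmeyer. The polynomial-time hierarchy. \emph{Theor. Comput. Sci.}, 3(1), 1976.
\bibitem{Stu} B.~Sturmfels. \emph{Gr\"obner Bases and Convex Polytopes}. AMS, 1996.
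\bibitem{VV} L.~Valiant and V.~Vazirani. NP is as easy as detecting unique solutions. \emph{Theor. Comput. Sci.}, 47, 1986.
\bibitem{VSS} K.~N.~Verma, H.~Seidl and T.~Schwentick. On the complexity of equational Horn clauses. In \emph{CADE 2005}.
\end{thebibliography}

\appendix
\section{Toolbox on integer cones}\label{app:toolbox}

We prove the two lemmas used in Theorem~\ref{thm:length}. They are quantitative forms of classical arguments: see~\cite[\S4.5]{Sta} for the first, and~\cite[Ch.~4]{Stu} and~\cite{CH} for the second.

Both rely on the following fact. Suppose that the minors of an integer matrix $E$ are at most $D\ge1$ in absolute value. Then each extreme ray of the cone $\{z\ge0:Ez=0\}$ is spanned by an integer vector with entries at most $D$. Indeed, the support of such a ray is a minimal dependent set of columns, and Cramer's rule applies.

\begin{lemma}\label{lem:count}
Let $E$ be an integer matrix with at most $m$ columns and $\beta$ an integer vector. Suppose that all minors of $(E\mid\beta)$ are at most $D$ in absolute value, where $m,D\ge1$ are integers. Let $Z$ be the set of natural solutions of $Ez=\beta$ whose support belongs to a prescribed family. Let $\ell(z)$ be the sum of a fixed subset of the coordinates, and assume that $\ell$ takes each value finitely often on $Z$. Put
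\[
\Omega(t)=\prod_{j=1}^{mD}(1-t^j)^m .
\]
Then $\Omega(t)\sum_{z\in Z}t^{\ell(z)}$ is a polynomial of degree at most $3m^3D^2$.
\end{lemma}

\begin{proof}
The set $Z$ consists of the integer points with $\zeta=1$ and an allowed support in the pointed cone $\{(z,\zeta)\ge0:Ez=\zeta\beta\}$. Triangulate this cone using only its extreme rays. It is then the disjoint union of the relative interiors of finitely many simplicial cones. Each of these has at most $m+1$ independent integer generators $g_i$, with entries at most $D$. The support is constant on each relative interior.

An integer point of such a relative interior is uniquely of the form $g_0+\sum_i\nu_ig_i$, where $\nu_i\in\NN$ and $g_0$ is an integer point of $\sum_i(0,1]\,g_i$. If all generators have $\zeta=0$, no point has $\zeta=1$. Otherwise $g_0$ has $\zeta\ge1$. The points with $\zeta=1$ are then those where $g_0$ has $\zeta=1$ and only generators with $\zeta=0$ are added. There are at most $m$ such generators.

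Hence $\sum_{z\in Z}t^{\ell(z)}$ is a finite sum of fractions
\[
\frac{t^{\ell(g_0)}}{\prod_i\bigl(1-t^{\ell(g_i)}\bigr)},
\]
each with at most $m$ factors in its denominator. We have $\ell(g_0)\le(m+1)mD$ and $\ell(g_i)\le mD$. Also $\ell(g_i)\ge1$, since otherwise $\ell$ would take some value infinitely often on $Z$. So every denominator divides $\Omega$. As $\deg\Omega\le m^3D^2$, the bound follows.
\end{proof}

\begin{lemma}\label{lem:disamb}
Consider a linear set $c+P\,\NN^m$ of dimension at most $d$. Suppose that $m$ and all entries of $c$ and $P$ are at most $M$, where $M\ge2$. Then this set has an unambiguous presentation in which each list of periods is a sublist of the columns of $P$, and each constant has entries at most $M^{2d+4}$.
\end{lemma}

\begin{proof}
The minors of $P$ are at most $D=M^{2d}$ in absolute value. Put $B=mD$. Call $\lambda\in\NN^m$ \emph{least} if it is lexicographically smallest among the natural vectors with image $P\lambda$. We claim that $\lambda$ is least if and only if its coordinatewise truncation $\bar\lambda=\min(\lambda,B)$ is least.

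If $\bar\lambda$ can be replaced by a smaller vector $\nu$ with the same image, then $\lambda$ can be replaced by $\lambda-\bar\lambda+\nu$.

Conversely, suppose that $\lambda+\omega$ is a smaller natural vector with $P\omega=0$. The first nonzero coordinate $\omega_j$ is negative. Consider the cone of kernel vectors that weakly have the signs of $\omega$ and vanish where $\omega$ does. By Carath\'eodory's theorem, $\omega=\sum_i\alpha_ig_i$ with at most $m$ terms, where $\alpha_i\ge0$ and the $g_i$ are integer vectors of this cone with entries at most $D$ in absolute value.

If some $g_i$ with $\alpha_i\ge1$ is nonzero at $j$, let $g=g_i$. Otherwise, let $g=\omega-\sum_i\lfloor\alpha_i\rfloor g_i$. In both cases $g$ is an integer vector of the cone, with $g_j<0$ and $|g|\le\min(|\omega|,B)$ coordinatewise. So $\bar\lambda+g$ is a natural vector smaller than $\bar\lambda$ with the same image. This proves the claim.

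The least vectors therefore form the disjoint union, over the least $\nu\in\{0,\dots,B\}^m$, of the sets obtained from $\nu$ by increasing freely the coordinates equal to $B$. The map $\lambda\mapsto c+P\lambda$ is a bijection from the least vectors onto the linear set. The images of these sets thus form an unambiguous presentation. Its constants $c+P\nu$ have entries at most $M+mMB\le M^{2d+4}$.
\end{proof}

\end{document}
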